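# A Common Renormalization Cycle for the Triangular Lattice and the Quantum Ising Chain: Proof from Exact Integral Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The band edges of an electron on a triangular lattice in golden-mean flux, and of the Ising chain in a cosine transverse field, are studied by continuing their decimation functions to complex phase. The underlying determinants have no zeros in a nested family of strips. As a result both models obey one closed system of nonlinear integral equations. At the localization transition, both edges of the triangular lattice and the upper edge of the Ising chain converge exponentially fast to the same three-cycle. This proves the critical universality that Ketoja and Satija observed numerically. The same equations establish the supercritical class at every coupling above the transition. The subcritical class is not treated.

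---

An electron on a lattice threaded by an irrational flux can have wave functions that repeat themselves on all length scales. Ketoja and Satija [1] found numerically that, at golden-mean flux, the band edges of a triangular lattice scale exactly like the upper band edge of a quantum Ising chain in a modulated field. Here we prove this correspondence at the localization transition and throughout the localized phase. The tool is a set of exact integral equations that do not contain the energy.

Let $\sigma=(\sqrt5-1)/2$ and $x_j=\phi+j\sigma$. In the Landau gauge the anisotropic triangular lattice reduces to the tight binding model [1,2]
$$c(x_j+\tfrac\sigma2)\psi_{j+1}+c(x_j-\tfrac\sigma2)\psi_{j-1}+2\lambda\cos(2\pi x_j)\psi_j=E\psi_j,\tag{1}$$
with $c(x)=2\cos\pi x$. The substitution $\phi\to\phi+\frac12$, $E\to-E$ turns its lower edge into the upper edge of the same equation with $c(x)=2\sin\pi x$.

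The Ising chain $H=-\sum_j(\sigma^x_j\sigma^x_{j+1}+h_j\sigma^z_j)$, with $h_j=h(x_j)$ and $h(x)=2\lambda\cos\pi x$, has fermionic excitations of energy $2\epsilon$, where [3]
$$\epsilon A_j=h_jB_j+B_{j-1},\qquad \epsilon B_j=h_jA_j+A_{j+1}.\tag{2}$$
Its wave function is $\psi_j=A_j$. We label three cases by an index $r$:

- $r=0$ is the upper edge of (1) with $c=2\sin\pi x$, that is, the lower edge of the triangular lattice.
- $r=1$ is the upper edge of the triangular lattice.
- $r=2$ is the upper edge of the Ising chain.

Let $F_1=F_2=1$ start the Fibonacci sequence. The decimation scheme of Ref. [1] relates three amplitudes by
$$f_n\psi(F_{n+1})=\psi(F_n)+e_n\psi(0).\tag{3}$$
For the Ising chain we write (3) for the symmetric amplitude introduced in (5). Congruences between levels are modulo 3.

**Theorem.** *Let $\lambda\ge1$ and $\phi=0$, in any of the three cases. Up to a factor, exactly one band-edge solution has $\psi(F_n)$ bounded, and it is reflection symmetric. There are positive numbers $\zeta_i$ and $\eta_i$, indexed modulo 3 and independent of $r$ and $\lambda$, with the following properties.*

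*1) At $\lambda=1$, $\;|\psi(F_n)/\psi(0)|-\zeta_{n-r}\to0$. The coefficients $|e_n|$ and $|f_n|$ approach a three-cycle that depends only on $n-r$. The error is $O(\beta^n)$, with $\beta=(5\sigma^3)^{-1/6}<0.98$.*

*2) For every $\lambda>1$, $\;\lambda^{F_n}|\psi(F_n)/\psi(0)|-\eta_{n-r}\to0$, where*
$$\eta_i=\lim_{n\equiv i+1}\ \prod_{j=1}^{F_n}\frac{|2\cos\pi(j-\frac12)\sigma|}{4\sin^2\pi j\sigma}.\tag{4}$$

Part 1 is the main result. The numerical values reported in Ref. [1] for the two triples are $(0.238,0.303,0.291)$ and $(0.267,0.311,0.121)$.

The published rigorous work on such cycles that we know concerns the square lattice. The strong coupling fixed point of Ref. [4] was constructed by Mestel, Osbaldestin and Winn [5]. Koch [6] proved supercritical scaling at large coupling, for rotation numbers that exclude the band edges. He also proved, with computer assistance, that a critical three-cycle exists [7]. The evidence given in Refs. [7,8] that it attracts the Harper equation is numerical. The isotropic triangular lattice is the bicritical point of Ref. [9] and scales differently. Recent results there bound the dimension of the spectrum [10].

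Our functional relations are of the continued-fraction type found by Takahashi and Suzuki for the XXZ chain [11] and derived from fusion by Kuniba, Sakai and Suzuki [12]. Turning such relations into integral equations by means of zero-free strips is the method of Klümper and Pearce [13]. Abanov, Talstra and Wiegmann [14] brought the Takahashi–Suzuki numbers into the Hofstadter problem through a string hypothesis. Here the zero-free strips are proved. The main obstacle is that the vanishing hopping reverses a sign at every third level.

We first put both models in tridiagonal form, with some sites marked. In (1) every site is marked. In (2) we insert the marked amplitude $S_j=A_j+B_j$ between $A_j$ and $B_j$:
$$(\epsilon+h_j)A_j=h_jS_j+B_{j-1},\quad h_jS_j=h_j(A_j+B_j),\quad(\epsilon+h_j)B_j=h_jS_j+A_{j+1}.\tag{5}$$
For real $\phi$, the signs of the amplitudes are chosen beforehand so that all couplings are positive. Until the last step of the proof, $\psi$ means the amplitude on the marked sites.

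For marked sites $i<j$, let $W(i,j)$ be the determinant of the block strictly between them, divided by the product of the couplings from $i$ to $j$. At the upper edge the tridiagonal matrix is positive semidefinite, so $W>0$. As a function of $j$, $W(i,j)$ is the solution that vanishes at $i$. The solution space is two-dimensional, so for $i<j<k<l$
$$\begin{aligned}W(i,k)W(j,l)&=W(i,l)W(j,k)+W(i,j)W(k,l),\\ W(i,k)\psi_j&=W(j,k)\psi_i+W(i,j)\psi_k.\end{aligned}\tag{6}$$
In particular $f_n=W(0,F_n)/W(0,F_{n+1})$ and $|e_n|=W(F_n,F_{n+1})/W(0,F_{n+1})$.

We now let the phase be complex. The flux, written $\alpha$, will be either $\sigma$ or an approximant $F_{N-1}/F_N$ with $N\equiv r+1$. The energy is always the upper edge for that flux, maximized over $\phi$. Put
$$\delta_n=F_n\alpha-F_{n-1},\qquad a_n=|\delta_n|,\qquad \Omega_n=\{|\mathrm{Re}\,x|\le a_{n-1}/2\}.$$
Thus $a_n=\sigma^n$ or $a_n=F_{N-n}/F_N$, and $a_{n-1}=a_n+a_{n+1}$.

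Let $t_n(x)$ be $W(0,F_n)$ at the phase $\phi=x-\delta_n/2$, continued analytically from small real $x$. Up to sign, $t_n=T_n/\Pi_n$. For (1), $T_n$ is the determinant of $F_n-1$ sites and $\Pi_n$ is the product of $F_n$ hoppings. For (2), $T_n$ is the determinant of the chain $B_0,A_1,\dots,A_{F_n}$, with end diagonal entries $\epsilon+h(x\mp\delta_n/2)$, and
$$\Pi_n=h(x-\delta_n/2)\,h(x+\delta_n/2)\prod_{0<j<F_n}h(x_j).$$
Both functions are entire and real on the real axis. By reflection symmetry $T_n$ is even, and $\Pi_n$ is even or odd.

We use the best approximation property of convergents. For $3\le n\le N$, integers $(k,l)\ne(0,0)$ with $|k|<F_n$ satisfy $|k\alpha-l|\ge a_{n-1}$. The inequality is strict if $(k,l)\equiv(F_n,F_{n-1})$ modulo 2. This has two consequences.

First, for $x\in\Omega_n$, the real parts of the phases $x_j$, $0<j<F_n$, stay away from the integers. Second, inside $\Omega_n$ only the central factor of $\Pi_n$ can vanish, and only at $x=0$. This factor is $c(x+F_{n-1}/2)$ in (1), present when $F_n$ is odd. In (2) it is $h(x+F_{n-1}/2)$, present when $F_n$ is even. In all three cases it vanishes exactly when $n\equiv r+1$. We put $\chi_n=1$ at those levels and $\chi_n=0$ otherwise.

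Apply (6) to the sites $0,F_{n-1},F_n,F_{n+1}$ and clear denominators. On the imaginary axis this gives, for $n\ge3$,
$$|T_n(\tfrac{a_{n-1}}2+iy)|^2=T_{n+1}(iy)T_{n-2}(iy)+Q_n(y)\,|T_{n-1}(\tfrac{a_n}2+iy)|^2.\tag{7}$$
Here $Q_n=\Pi_{n-2}(iy)^2$, divided in the Ising case by $|h(\delta_{n-2}/2+iy)|^2$. Hence $Q_n\le0$ when $n\equiv r$, and $Q_n>0$ otherwise. We call these the negative and positive levels.

Let $Y_n(y)$ be the ratio of the first term on the right of (7) to the second, and let $u_n=\log|t_n|$. When $T_{n+1}T_{n-2}>0$ on the axis, (7) reads
$$\begin{aligned}M_n&:=\log|1+Y_n|=2u_n(\tfrac{a_{n-1}}2+iy)-2u_{n-1}(\tfrac{a_n}2+iy),\\ L_n&:=\log(1+1/Y_n)=2u_n(\tfrac{a_{n-1}}2+iy)-u_{n+1}(iy)-u_{n-2}(iy).\end{aligned}\tag{8}$$

The lowest levels are explicit. In (1), $T_1=T_2=1$, the poles of $t_1,t_2$ follow the rule for $\chi_n$, and the first line of (8) gives $M_2=0$. In (2), $T_1$ and $T_2$ have the form $(\epsilon+h_+)(\epsilon+h_-)-1$. For $|\mathrm{Re}\,x|\le a_3/2$ we have $\mathrm{Re}\,h_\pm>0$, and $\epsilon\ge1$, so they have no zeros there.

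Let $\xi$ be the Fourier variable conjugate to $y$. Write $\mathrm{sh}_n=\sinh(a_n\xi/2)$ and $\mathrm{ch}_n=\cosh(a_n\xi/2)$, and let such expressions act as Fourier multipliers. For $0<b<a$, the multiplier $\sinh(b\xi/2)/\sinh(a\xi/2)$ is convolution with the positive kernel
$$\frac1a\,\frac{\sin(\pi b/a)}{\cosh(2\pi y/a)+\cos(\pi b/a)},\tag{9}$$
whose mass (integral) is $b/a$. Define
$$P_n=\frac{\mathrm{sh}_{n-2}}{\mathrm{sh}_{n-3}},\qquad G_{nm}=\frac{2\,\mathrm{ch}_{n-1}\mathrm{sh}_{m-2}}{\mathrm{sh}_{n-3}}\quad(m\ge n).$$
These operators are positive. Indeed $G_{nn}=1+\mathrm{sh}_n/\mathrm{sh}_{n-3}$, and for $m>n$, $G_{nm}$ is the product of $\sinh(a_{n-1}\xi)/\mathrm{sh}_{n-3}$ and $\mathrm{sh}_{m-2}/\mathrm{sh}_{n-1}$. The mass of $G_{nm}$ is $2a_{m-2}/a_{n-3}$.

With $w_n=2\cosh(2\pi y/a_{n-3})$ and $\theta_n=2\cos(\pi a_{n-1}/a_{n-3})$, put
$$\mu_n=\log\frac{(w_n+\theta_n)^2}{w_n+b_n}+\frac{2\log\lambda}{a_{n-3}},\qquad b_n=-2,\ -\theta_n,\ 2\ \text{ for }\ n-r\equiv0,1,2.\tag{10}$$
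The letter $C$ denotes positive constants that do not depend on the level.

**Proposition.** *Let $\alpha=\sigma$ and $\lambda\ge1$. Then $T_n$ has no zeros in $\Omega_n$ for $n\ge3$. For $n\ge5$,*
$$M_n+P_nM_{n-1}=\mu_n+\sum_{m\ge n}G_{nm}L_m.\tag{11}$$
*Moreover $Y_n>0$ at positive levels, $Y_n\le-2.05$ at negative levels, and*
$$|Y_n(y)|\ge C^{-1}\exp[2(\pi|y|+\log\lambda)/a_{n-4}].\tag{12}$$

We prove this by continuity in $\lambda$ at rational flux. Fix $\lambda_0>1$, take $\lambda\ge\lambda_0$, and let $q=F_N$ be large.

At rational flux the hierarchy closes. Every solution obeys $\psi_{j+q}+\psi_{j-q}=\mathrm{tr}\cdot\psi_j$, where $\mathrm{tr}$ is the trace of the transfer matrix over one period. Taking $\psi=W(0,\cdot)$ and $j=F_{N-1}$ gives $t_{N+1}=\mathrm{tr}\cdot t_{N-1}+t_{N-2}$ near $x=0$.

As in Chambers' formula [15], the numerator of the trace is a trigonometric polynomial of degree $q$ and period $1/q$. Its denominator is the product of the couplings. At the phase $x\pm1/2q$ this gives
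$$\mathrm{tr}=\lambda^q\,\frac{\kappa+2\cos2\pi qx}{|2\cos\pi qx|}$$
for real $x$, with a constant $\kappa$. At the band edge the numerator is at least twice the denominator, with equality somewhere. Hence $2\le\kappa\le2+4\lambda^{-q}$.

Substitute this in (6) at level $N$, where $a_N=0$, and continue to the imaginary axis. With $\rho=|t_{N-1}/t_{N-2}|(iy)$ we obtain
$$\frac{|t_N(\frac1{2q}+iy)|^2}{|t_{N-1}t_{N-2}|(iy)}=\lambda^q\frac{\kappa+2\cosh2\pi qy}{2\cosh\pi qy}+\rho+\frac1\rho=:2\lambda^q\cosh(\pi qy)\,e^{L_N}.\tag{13}$$
This defines $L_N\ge0$ and replaces (8) at the top level.

Consider the following hypothesis.

(H) $T_n\neq0$ in $\Omega_n$ for $3\le n\le N$; $\;|Y_n|\ge2$ at the negative levels $3\le n<N$; and $L_n\le2.2$ for $5\le n\le N$.

Under (H) each $T_n$ is positive on the imaginary axis, since it is nonnegative at $0$. Thus $M_n\ge0$ at all levels. Also $L_n\ge0$ at positive levels and $-\log2\le L_n\le0$ at negative ones.

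We first show that (H) implies (11), with the sum ending at $N$. This holds for $3\le n<N$ in (1) and for $4\le n<N$ in (2).

The function $u_n$ is even in $s=\mathrm{Re}\,x$ and grows linearly in $y$. It is harmonic inside $\Omega_n$, apart from the singularity $-\chi_n\log|x|$. Its transform on the line $\mathrm{Re}\,x=s$ is therefore
$$\cosh(s\xi)\,\hat u_n-\pi\chi_n\sinh(|s|\xi)/\xi,$$
where $\hat u_n$ is the transform on the axis. We read these identities as distributions on $\xi\ne0$. Equations (8) become
$$\begin{aligned}\hat L_n&=2\,\mathrm{ch}_{n-1}\hat u_n-\hat u_{n+1}-\hat u_{n-2}-\tfrac{2\pi}{\xi}\chi_n\mathrm{sh}_{n-1},\\ \hat M_n&=2\,\mathrm{ch}_{n-1}\hat u_n-2\,\mathrm{ch}_n\hat u_{n-1}-\tfrac{2\pi}\xi(\chi_n\mathrm{sh}_{n-1}-\chi_{n-1}\mathrm{sh}_n).\end{aligned}\tag{14}$$
Since $a_{n-3}$ and $a_n$ equal $a_{n-2}\pm a_{n-1}$, we have
$$\mathrm{sh}_{n-3}+\mathrm{sh}_n=2\,\mathrm{sh}_{n-2}\mathrm{ch}_{n-1},\qquad \mathrm{sh}_{n-3}\mathrm{ch}_n=\mathrm{sh}_{n-2}\mathrm{ch}_{n-2}+\mathrm{sh}_{n-1}\mathrm{ch}_{n-1}.\tag{15}$$

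Put $\Theta_n=\mathrm{sh}_{n-3}\hat u_n-\mathrm{sh}_{n-1}\hat u_{n-1}-\mathrm{sh}_{n-2}\hat u_{n-2}$. Then
$$\Theta_n-\Theta_{n+1}=\mathrm{sh}_{n-2}\hat L_n+\tfrac\pi\xi\chi_n(\mathrm{ch}_{n-3}-\mathrm{ch}_n).$$
For $0\le d\le a$, the transform of $\log[2\cosh(2\pi y/a)+2\cos(\pi d/a)]$ is
$$-\frac{2\pi}\xi\,\frac{\cosh(d\xi/2)}{\sinh(a\xi/2)}.\tag{16}$$
Using this in (13), with $a_{N-1}=a_{N-2}=1/q$, gives $\Theta_N=\mathrm{sh}_{N-2}\hat L_N+\frac\pi\xi(\mathrm{ch}_{N-3}-2)$. The source terms telescope because $\chi_n$ has period 3. Thus
$$\Theta_n=\sum_{m=n}^N\mathrm{sh}_{m-2}\hat L_m+\tfrac\pi\xi(\mathrm{ch}_{\bar n-3}-2),$$
where $\bar n$ is the first index $\ge n$ with $\chi_{\bar n}=1$.

On the other hand, (14) and (15) give
$$\mathrm{sh}_{n-3}\hat M_n+\mathrm{sh}_{n-2}\hat M_{n-1}=2\,\mathrm{ch}_{n-1}\Theta_n-\tfrac{2\pi}\xi\,\mathrm{sh}_{n-1}(\chi_n\mathrm{sh}_{n-3}+\chi_{n-1}\mathrm{sh}_{n-1}-\chi_{n-2}\mathrm{sh}_{n-2}).$$
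After substitution of $\Theta_n$, the terms free of $L$ add up to $\frac{2\pi}\xi(X_n-2\,\mathrm{ch}_{n-1})$. Here $X_n=\mathrm{ch}_{n-3},\ \mathrm{ch}_{n-2},\ 1$ for $n-r\equiv0,1,2$. By (16) this sum is $\mathrm{sh}_{n-3}\hat\mu_n$.

The two sides of (11) can therefore differ only by a polynomial. As $|y|\to\infty$, the leading terms of $T_n$ and $\Pi_n$ give $L_m\to0$ and $M_n=2F_{n-2}(\pi|y|+\log\lambda)+o(1)$. Since $F_{n-2}a_{n-3}+F_{n-3}a_{n-2}=1$, the polynomial is zero.

We next show that (H) implies stronger inequalities than those it assumes. Take $n<N$ such that (11) is available at both $n$ and $n-1$. Put
$$R=\sum_{m\ge n}G_{n-1,m}L_m,\qquad g=M_{n-1}-\mu_{n-1}-R,\qquad Z=\sum_{m>n}\frac{\mathrm{sh}_{m-2}}{\mathrm{sh}_{n-1}}L_m.$$
Insert $M_{n-1}=\mu_{n-1}+R+g$ in (11), and use (15) and $\log|Y_n|=M_n-L_n$. The result is
$$\log|Y_n|=\nu_n-P_ng-\frac{\mathrm{sh}_{n-1}}{\mathrm{sh}_{n-4}}L_n+KZ,\qquad K=\frac{2\,\mathrm{ch}_{n-3}\mathrm{sh}_{n-1}}{\mathrm{sh}_{n-4}}.\tag{17}$$
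Here $\nu_n=\mu_n-P_n\mu_{n-1}$. By (16), with $w=w_{n-1}$ and $\theta=\theta_{n-1}$,
$$\nu_n=\log\frac{(w-\theta)^2}{w+b_n'}+\frac{2\log\lambda}{a_{n-4}},\qquad b_n'=-2,\ 2,\ \theta\ \text{ for }\ n-r\equiv0,1,2.\tag{18}$$

We estimate the terms of (17) first with the ratios $a_{m+1}/a_m$ set equal to $\sigma$. Then $\theta=2\cos\pi\sigma^2=0.7247\ldots$, and the two positive multipliers acting on $g$ and $L_n$ have masses $\sigma$ and $\sigma^3$. Minimizing over $w\ge2$ shows that $e^{\nu_n}$ is at least
$$4(2-\theta),\qquad (2-\theta)^2/4,\qquad(2-\theta)^2/(2+\theta)$$
in the three cases.

The kernel of $K$ is the difference of two kernels (9), with $b/a=\sigma\pm\sigma^3$. It changes sign once as $|y|$ grows. Its integral over $[-y,y]$ is
$$\tfrac2\pi[\arctan(p_+t)-\arctan(p_-t)],\qquad p_\pm=\tan\tfrac\pi2(\sigma\pm\sigma^3),\quad t=\tanh(\pi y/a_{n-4}).$$
The maximum of this expression is $\frac2\pi\arcsin\theta<0.517$, and the total mass is $2\sigma^3$. So the positive and negative parts of $K$ have masses below $0.517$ and $0.045$.

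In $Z$, the term $L_m$ carries the mass $\sigma^{m-n-1}$. Summing the geometric series separately over positive and negative levels gives the ranges in the table below.

To bound $g$, note that (11) at level $n-1$ says
$$g=G_{n-1,n-1}L_{n-1}-P_{n-1}M_{n-2}.$$
If $n-1$ is a negative level, then $g\le0$. Otherwise we divide by $G_{n-1,n-1}$:
$$g-\frac{\mathrm{sh}_{n-1}}{2\,\mathrm{ch}_{n-2}\mathrm{sh}_{n-3}}\,g=L_{n-1}-\frac{1}{2\,\mathrm{ch}_{n-2}}M_{n-2}\le L_{n-1}.$$
The multiplier on the left is positive, with mass $1-1/(2\sigma)$. Since $\limsup g\le0$ at infinity, a positive supremum $g_*$ is attained. At that point $L_{n-1}=-\log(1-e^{-M_{n-1}})$, so
$$g_*\le-2\sigma\log(1-e^{-\mu_{n-1}-R-g_*}).$$

The right side decreases with $g_*$. For $n\equiv r$ we have $e^{\mu_{n-1}}\ge(2+\theta)^2/4>1.85$ and $R\ge-\log2$. The right side is then below $0.81$ at $g_*=0.82$, so $g\le0.82$. For $n\equiv r+2$ we have $e^{\mu_{n-1}}\ge8\theta>5.79$ and $R\ge-\sigma\log2$. The right side is below $0.28$ at $g_*=0.3$, so $g\le0.3$. Collecting the bounds in (17) gives the following.

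| $n-r$ | $0$ | $1$ | $2$ |
|---|---|---|---|
| lower bound on $\nu_n$ | $1.629$ | $-0.901$ | $-0.517$ |
| upper bound on $g$ | $0.82$ | $0$ | $0.30$ |
| upper bound on $L_n$ | $0$ | $2.2$ | $2.2$ |
| range of $Z$ | $[-0.35,\,4.66]$ | $[-0.57,\,3.98]$ | $[-0.91,\,2.88]$ |
| resulting lower bound on $\log\lvert Y_n\rvert$ | $0.73$ | $-1.90$ | $-1.83$ |

Hence $|Y_n|>2.07$ at negative levels and $L_n<2.05$ at positive levels $n\ge5$. The only negative level not covered is $n=3$ for $r=0$. There $M_2=0$, and (11) gives directly $\log|Y_3|\ge\log[4(2+\theta)]-\sigma\log2>1.9$.

All these numbers depend continuously on the ratios $a_m/a_n$, with geometrically small tails. So there is an $N_0$ such that the true ratios give $|Y_n|\ge2.05$ and $L_n\le2.1$ whenever $N-n\ge N_0$.

For $0<N-n<N_0$, (H) gives $g\le C$. Thus $\log|Y_n|\ge\nu_n-C$, which proves (12) at every level $5\le n<N$. Near the top $a_{n-4}=O(1/q)$, so (12) makes $|Y_n|$ as large as we wish once $q$ is large.

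It remains to bound $L_N$. The function $u_{N-1}-u_{N-2}$ is harmonic for $|\mathrm{Re}\,x|<1/2q$, with boundary values $M_{N-1}/2$. By (11), $0\le M_{N-1}\le\mu_{N-1}+C$. Since $a_{N-4}=3/q$, it follows that $1\le\rho\le C\lambda^{q/3}e^{\pi q|y|/3}$. Then (13) gives $L_N\le C\lambda^{-2q/3}$. So for large $N$, uniformly in $\lambda\ge\lambda_0$, every inequality in (H) improves strictly.

Now fix such an $N$. As $\lambda\to\infty$, the band edge is $2\lambda+O(1)$. In $\Omega_n$ the diagonal entries of (1) are $4\lambda\sin^2\pi x_j+O(1)$. In (2) the determinants of the pairs $A_j,B_j$ are $4\lambda^2\sin^2\pi x_j+O(\lambda)$. The phases $x_j$ stay away from the integers, so these factors dominate uniformly in $y$, together with the two end entries in (2). Hence $T_n\ne0$, $|Y_n|\to\infty$ and $L_N\to0$, and (H) holds for large $\lambda$.

The set of $\lambda\ge\lambda_0$ satisfying (H) is open. This follows from the strict improvement and from the locally uniform asymptotics at large $|y|$.

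The set is also closed. Hurwitz's theorem excludes zeros inside the strips in the limit. On their boundaries, (7) gives $|T_n|^2\ge\frac12T_{n+1}T_{n-2}>0$, and (13) does the same for $n=N$. Therefore (H) holds for all $\lambda\ge\lambda_0$.

Finally let $N\to\infty$, and then $\lambda\downarrow1$ if needed. The band edge is continuous in $\alpha$ and $\lambda$. Indeed, up to $O(1/\ell)$ it is the largest eigenvalue of a block of $\ell$ sites, maximized over $\phi$. Each $T_n$ therefore converges, and the zero-free property survives by the argument just given. The bounds are uniform, and (11) passes to the limit by dominated convergence. This proves the Proposition.

Equation (11) contains no trace of the model except the residue $r$. We now show that its solutions forget their lowest levels. Set $\alpha=\sigma$ and $\lambda=1$. Compare $M_n(y)$ for the case $r$ with
$$M_n'(y)=M^{(r')}_{n+j}(\sigma^jy),\qquad j\ge0,\quad j\equiv r'-r.$$
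Both sequences satisfy (11) with the same $\mu_n$.

Write $D_n=M_n-M_n'=z_n+v_n$, where $z_4=D_4$ and $z_n=-P_nz_{n-1}$. Then $z_n=\pm(\mathrm{sh}_{n-2}/\mathrm{sh}_2)D_4$, so (9) gives
$$|z_n(y)|\le Ca_n(1+|y|),\qquad n\ge5.$$
With $\ell_n=L_n-L_n'$, the remainder satisfies $v_4=0$ and
$$v_n+P_nv_{n-1}=\sum_{m\ge n}G_{nm}\ell_m.\tag{19}$$
Norms and inner products below are those of $L^2(dy)$. By (12), $\|\ell_m\|\le Ca_m^{1/2}$. Since $\|P_n\|=\sigma$, also $\|v_n\|\le Ca_n^{1/2}$.

Multiply (19) by $\mathrm{sh}_{n-3}/2\,\mathrm{ch}_{n-1}$ and subtract the corresponding equation at level $n+1$. By (15),
$$\ell_n=\frac{\mathrm{ch}_{n-2}}{2\,\mathrm{ch}_{n-1}\mathrm{ch}_n}v_n+\frac1{2\,\mathrm{ch}_{n-1}}v_{n-1}-\frac1{2\,\mathrm{ch}_n}v_{n+1}.\tag{20}$$
The first multiplier is at least $\frac12$, and the other two form an antisymmetric coupling between levels.

At both kinds of level $dL/dM=-1/Y$. Hence $\ell_n=-p_nD_n$, where $p_n(y)$ lies between $1/Y_n$ and $1/Y_n'$. So $p_n\ge0$ at positive levels and $p_n\ge-1/2.05$ at negative ones. By (12), $\|p_nz_n\|\le Ca_n^{3/2}$.

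Pair (20) with $v_n$, and put $I_n=-\langle v_n,(2\,\mathrm{ch}_n)^{-1}v_{n+1}\rangle$. We obtain
$$I_{n-1}-I_n\ge\gamma_n\|v_n\|^2-Ca_n^2,\qquad |I_n|\le\tfrac12\|v_n\|\,\|v_{n+1}\|.\tag{21}$$
Here $\gamma_n=\frac12$ at positive levels and $\gamma_n=\frac12-\frac1{2.05}>0$ at negative ones. This positivity is the purpose of the lower bound on $|Y_n|$.

For a negative level $n$, three applications of (21) give
$$I_{n-1}-5I_{n+2}\ge\tfrac12\left(\|v_{n+1}\|^2-4\|v_{n+1}\|\|v_{n+2}\|+5\|v_{n+2}\|^2\right)-Ca_n^2\ge-Ca_n^2.$$
Since $\sigma^6<1/5$, it follows that $I_{n-1}\le C\,5^{-n/3}$ along the negative levels. Summing (21) up to infinity, where $I_m\to0$, gives at all levels
$$\|v_n\|\le C\,5^{-n/6}=Ca_n^{1/2}\beta^n.\tag{22}$$
The factor $a_n^{1/2}$ only reflects the scale of $y$ at level $n$. The decay is genuine because $5\sigma^3>1$.

Taking $r'=r$ and $j=3$ shows that $M_n(a_ny)$ converges along each residue class. The limit is a self-similar solution of (11). The same comparison shows that it is the only self-similar solution obeying the bounds of the Proposition.

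For $\lambda>1$ the comparison is simpler. Replace $t_n$ by $\lambda^{1-F_n}t_n$, which removes the term in $\log\lambda$ from (11). By (12), $\|L_n\|$ decays faster than exponentially. So (19) gives $\|v_n\|\le C\sigma^n$, and (22) holds for any two couplings greater than one. The constants are uniform for $\lambda\ge2$, because the normalized $t_3$ and $t_4$ converge as $\lambda\to\infty$.

We now return to the real axis. Let $d_n=u_n-u_n'$, with the same shift, rescaling and normalization. The poles cancel, so $d_n$ is harmonic inside $\Omega_n$. By the second line of (14),
$$d_n(x)=\tfrac12\sum_{m=4}^n\left[\Phi_m(x+\tfrac{a_n}2)+\Phi_m(x-\tfrac{a_n}2)\right].$$
Here $\Phi_m$ is the even harmonic function on $|\mathrm{Re}\,x|<a_{m-2}/2$ whose values on the axis are $(2\,\mathrm{ch}_m\mathrm{ch}_{m-1})^{-1}D_m$. For $m=4$ these values are $\mathrm{ch}_4^{-1}d_4$ instead.

The bound on $z_m$, together with (22) and the Cauchy–Schwarz inequality, gives $|\Phi_m|+a_m|\nabla\Phi_m|\le C\beta^m$ on compact subsets of the rescaled strip. Since $\sigma<\beta$ and $0.74<1/(2\sigma)$, we conclude that
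$$d_n(x)=\sum_{m\ge4}\Phi_m(0)+O(\beta^n)\qquad\text{for real }|x|\le0.74\,a_n.\tag{23}$$

The constant drops out of ratios. Take any ratio of two values of $|t|$ at neighbouring levels, at fixed nonzero rescaled points in this range. By (23), it converges along each residue class to a finite positive limit, with error $O(\beta^n)$. The limit depends only on $n-r$.

At $\phi=0$ put $\tau_n=W(0,F_n)$. Then
$$\tau_n=|t_n(a_n/2)|,\qquad f_n=\tau_n/\tau_{n+1},\qquad |e_n|=|t_{n-1}(a_{n+2}/2)|/\tau_{n+1}.$$
This proves the statement about $e_n$ and $f_n$ at $\lambda=1$.

For $\lambda>1$ the same holds for $\lambda^{F_n}|e_n|$ and $\lambda^{F_{n-1}}f_n$, with limits independent of $\lambda$. By uniformity they may be computed by first letting $\lambda\to\infty$. For $r=1$, $\lambda^{F_n}|e_n|$ then becomes the product in (4), and $\lambda\tau_n|e_n|$ becomes $1/(4\sin^2\pi F_n\sigma)$. The latter shows that $\lambda^{-F_n}\tau_n$ grows by the limiting factor $\sigma^{-6}$ every three levels. In particular $\tau_n|e_n|\to\infty$ for every $\lambda>1$.

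To construct the wave function, normalize solutions by $\psi(0)=1$. Define the slope $\omega$ of a solution as half the difference of the right and left hopping terms in the equation at site 0. The Wronskian of two solutions is the difference of their slopes, and reflection reverses the slope.

Let $\omega_j(\phi)$ be the slope of the solution that vanishes at $j$. For $0<i<j$,
$$\omega_j-\omega_i=\frac{W(i,j)}{W(0,i)W(0,j)}>0.\tag{24}$$
Similarly $\omega_j<\omega_{-1}$. So $\omega_j$ increases to a finite limit $\omega_\infty$. The solution with that slope is $\psi_j=W(0,j)(\omega_\infty-\omega_j)$. At $\phi=0$ this reads
$$\psi(F_n)=\tau_n\sum_{m\ge n}\frac{|e_m|}{\tau_m}.\tag{25}$$

At $\lambda=1$ the $|e_m|$ are bounded below, so the convergence of (25) forces $\sum1/\tau_m<\infty$. Also $\tau_{n+3}/\tau_n=\Lambda+O(\beta^n)$ for some $\Lambda$, and hence $\Lambda>1$. The series (25) is therefore dominated by a geometric one, and $\psi(F_n)$ approaches the three-cycle
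$$\zeta_i=\frac{e_i^*+f_i^*e_{i+1}^*+f_i^*f_{i+1}^*e_{i+2}^*}{1-f_0^*f_1^*f_2^*}.$$
Here $e^*$ and $f^*$ are the limits of $|e_n|$ and $f_n$, indexed by $n-r$. For $\lambda>1$ the first term of (25) dominates, which gives $\eta_i$. Any independent solution contains a multiple of $W(0,\cdot)$ and grows like $\tau_n$.

It remains to prove the symmetry and to pass from $S_j$ to $A_j$. Evaluating the Wronskian of $\psi$ and $W(0,\cdot)$ at the site $F_n$ gives
$$|\omega_\infty(\delta_n)+\omega_{F_n}(-\delta_n)|=\frac1{\tau_n\psi(F_n)}\to0.\tag{26}$$
We claim that both terms on the left tend to $\omega_\infty(0)$.

Fix $m$. At the phase $-\delta_n$, sum (24) over the sites $F_m,F_{m+1},\dots,F_{n-2},F_n$. At the phase $\delta_n$, sum it over $F_m,F_{m+1},\dots,F_{n-3},F_{n-1}$. At a phase $x$, the factors that occur are
$$\begin{gathered}W(0,F_i)=|t_i(x+\tfrac{\delta_i}2)|,\qquad W(F_i,F_{i+1})=|t_{i-1}(x+\tfrac{\delta_{i+2}}2)|,\\ W(F_{i-1},F_{i+1})=|t_i(x+\tfrac{\delta_{i-1}+\delta_{i+1}}2)|.\end{gathered}$$
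Because $\delta_n/\delta_i=(-\sigma)^{n-i}$, each $t_k$ is evaluated at a distance between $0.02\,a_k$ and $0.74\,a_k$ from the origin. There it is comparable to $\tau_k$, by (23). Both sums are thus at most $C\sum_{i\ge m}1/\tau_i$.

The leftover term at the phase $\delta_n$ is
$$\omega_\infty(\delta_n)-\omega_{F_{n-1}}(\delta_n)=\frac{\psi(F_{n+1})}{\psi(F_n)W(F_n,F_{n+1})}\le\frac C{\tau_{n-1}}.$$
Since $\omega_{F_m}$ is continuous at $0$, letting $n\to\infty$ and then $m\to\infty$ proves the claim.

By (26), $\omega_\infty(0)=0$, so $\psi$ is reflection symmetric. In the Ising chain the slope at the site $j$ is $\frac12|h_j|(B_j-A_j)/S_j$. Hence $A_0=B_0$, and $A_{F_n}/S_{F_n}\to\frac12$ both for $\psi$ and for $W(0,\cdot)$. All conclusions therefore hold for $A_j$, and the Theorem is proved.

The proof explains why two different models share one cycle. Seen from the main peak, the hopping vanishes at a half-period of the lattice $\mathbb Z+\sigma\mathbb Z$. The three cases correspond to the three nonzero half-periods, and the Fibonacci recursion permutes these cyclically. The cases thus lie at three successive points of a single orbit.

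The remaining half-period is zero, and it describes the lower edge of the Ising chain. At $\epsilon=0$ and $\phi=\frac12$, Eq. (2) has the one-sided solution
$$|A_{-j}/A_0|=\lambda^{-j}\prod_{l=1}^j|2\sin\pi l\sigma|^{-1}.$$
Verschueren and Mestel [16] proved that $\prod_{l=1}^{F_n}|2\sin\pi l\sigma|$ converges to a positive constant, approximately $2.407$. Its reciprocal is the period-one ratio $0.415$ found in Ref. [1] at $\lambda=1$. The formula shows that this ratio persists for all $\lambda>1$. The lower Ising edge therefore keeps period one in the localized phase, where Ref. [1] assigns it to the three-cycle.

We have not evaluated the $\zeta_i$ numerically, and we have not treated the band center or the subcritical regime $\lambda<1$. In that regime the term in $\log\lambda$ in (18) has the wrong sign, and zeros can enter the strips. For example, $T_4(iy)=E^2-4\cosh^2\pi y$ at $\lambda=0$ and $r=1$. The subcritical cycle of Ref. [1] will require integral equations that keep track of these zeros.

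---

[1] J. A. Ketoja and I. I. Satija, *Bloch Electron on a Triangular Lattice and Quantum Ising Model in a Transverse Field*, arXiv preprint (July 1995).

[2] F. H. Claro and G. H. Wannier, Phys. Rev. B **19**, 6068 (1979).

[3] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[4] J. A. Ketoja and I. I. Satija, Phys. Rev. Lett. **75**, 2762 (1995).

[5] B. D. Mestel, A. H. Osbaldestin, and B. Winn, J. Math. Phys. **41**, 8304 (2000).

[6] H. Koch, *Universal supercritical behavior for some skew-product maps*, arXiv:2203.02036.

[7] H. Koch, *Golden mean renormalization for the almost Mathieu operator and related skew products*, arXiv:1907.06804.

[8] H. Koch and S. Kocić, *Renormalization and universality of the Hofstadter spectrum*, arXiv:1911.09172.

[9] J. H. Han, D. J. Thouless, H. Hiramoto, and M. Kohmoto, Phys. Rev. B **50**, 11365 (1994).

[10] S. Becker, S. Jitomirskaya, and I. Krasovsky, *Hidden Singularity and Fractal Dimensions for Extended Harper Operators*, arXiv:2610.35822.

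[11] M. Takahashi and M. Suzuki, Prog. Theor. Phys. **48**, 2187 (1972).

[12] A. Kuniba, K. Sakai, and J. Suzuki, *Continued fraction TBA and functional relations in XXZ model at root of unity*, arXiv:math/9803056.

[13] A. Klümper and P. A. Pearce, Physica A **183**, 304 (1992).

[14] A. G. Abanov, J. C. Talstra, and P. B. Wiegmann, arXiv:cond-mat/9711274.

[15] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[16] P. Verschueren and B. Mestel, J. Math. Anal. Appl. **433**, 200 (2016).
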